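\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Entire solutions with measure data]
{Classification of entire solutions of Hessian equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liouville theorem and an existence theorem for the $k$-Hessian equation in $\R^n$ with a nonnegative measure on the right hand side. Apart from a Morrey bound, which is automatic for $k>n/2$, we only ask that the averages of the measure over large balls tend to one at a Dini rate. Modulo affine functions, the entire solutions lying above a strictly $k$-convex quadratic polynomial then correspond bijectively to the admissible matrices $A$ with $\sigma_k(A)=1$. Neither convexity nor an upper growth bound is assumed. The result covers decaying, periodic, asymptotically periodic and random data, and the Dini condition is optimal. It extends both main theorems of Wang and Bao.
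\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with entire solutions of the Hessian equation
\begin{equation}\label{eq:main}
\sigma_k(\lambda(D^2u))=\mu\quad\text{in }\R^n,\qquad 2\le k\le n,
\end{equation}
where $\mu$ is a nonnegative Radon measure and $\sigma_k(\lambda(D^2u))$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. The case $k=n$ is the Monge-Amp\`ere equation.

Consider first $\mu=dx$. Convex entire solutions are quadratic polynomials. This is the J\"orgens-Calabi-Pogorelov theorem for $k=n$, and it is due to Chang-Yuan \cite{CY} for $k=2$ and to Zhou-Zhu \cite{ZZ} for the other $k$. Under a lower quadratic growth condition, the same conclusion had been reached by Bao-Chen-Guan-Ji \cite{BCGJ} for strictly convex solutions and by Li-Ren-Wang \cite{LRW} for $(k+1)$-convex ones. In the natural class of $k$-convex solutions a condition at infinity is needed, as the examples of Warren \cite{Wa} show. Wang-Bao \cite[Theorem 1.1]{WB} proved that a $k$-convex solution with
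$$A_1|x|^2\le u(x)\le A_2|x|^2+B\quad\text{for large }|x|,\qquad A_1>0,$$
is a quadratic polynomial. The upper bound was removed by B.~Wang \cite{BW} for $2k>n$ and by Hu-Jiao \cite{HJ} for all $k$.

Other right hand sides have been studied mostly for $k=n$, and in two settings. In the first, $\mu$ is a decaying perturbation of $dx$. Caffarelli-Li \cite{CL03} treated compactly supported perturbations, Bao-Li-Zhang \cite{BLZ} densities $f=1+O(|x|^{-\beta})$ with $\beta>2$ and decaying derivatives, and Jin-Tu-Xiong \cite{JTX} perturbations of finite mass. In the second, $\mu$ is periodic or close to periodic; see Caffarelli-Li \cite{CL04}, Teixeira-Zhang \cite{TZ}, Li-Lu \cite{LL} and Jin-Li-Tran-Tu \cite{JLTT}. For general $k$ and $n\ge3$, Wang-Bao \cite[Theorem 1.2]{WB} found a unique entire solution asymptotic to a given positive definite quadratic solution, provided that $\inf f>0$ and $D^m(f-1)=O(|x|^{-\beta-m})$ for $m\le3$ and some $\beta>2$. Uniqueness rests on comparison at infinity in the first setting, and on translation invariance in the second.

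We shall classify the entire solutions, for every $k$, without either structure. Our assumptions are that there exist $\Lambda,\kappa>0$, $0<\alpha\le2k$ and a nonincreasing function $\omega\ge0$ with
\begin{equation}\label{Dini}
\int_1^\infty\frac{\omega(r)}{r}\,dr<\infty
\end{equation}
such that
\begin{subequations}
\begin{align}
&\mu(B_t(x))\le\Lambda t^{n-2k+\alpha}R^{2k-\alpha}&&\text{for }R\ge1,\ |x|\le R,\ 0<t\le R,\label{H1}\\
&\left|\frac{\mu(B_r(x))}{|B_r|}-1\right|\le\omega(r)&&\text{for }r\ge1,\ |x|\le r^{1+\kappa}.\label{H2}
\end{align}
\end{subequations}
If $k>n/2$, then \eqref{H1} follows from \eqref{H2}, with $\alpha=2k-n$. For every $k$ it holds when $\mu$ has a bounded density.

Let $\Gamma_k$ be the cone of symmetric matrices $M$ with $\sigma_j(M):=\sigma_j(\lambda(M))>0$ for $1\le j\le k$. A continuous function is $k$-convex if the Hessians of its mollifications lie in $\overline\Gamma_k$. By a solution of \eqref{eq:main} we mean a continuous $k$-convex function $u$ whose Hessian measure $\mu_k[u]$, in the sense of Trudinger-Wang \cite{TW1}, equals $\mu$. Set
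$$\cA=\{A\in\Gamma_k:\sigma_k(A)=1\}.$$
These matrices need not be positive definite.

Our Liouville theorem reads as follows.

\begin{theorem}\label{thm:L}
Let $\mu$ satisfy \eqref{H1}-\eqref{H2} and let $u$ be a solution of \eqref{eq:main}. Suppose that
\begin{equation}\label{lower}
u\ge Q_0\quad\text{in }\R^n\quad\text{for a quadratic polynomial $Q_0$ with }D^2Q_0\in\Gamma_k.
\end{equation}
Then there is $A\in\cA$ such that
\begin{equation}\label{asy}
u(x)=\frac12x^TAx+o(|x|^2)\quad\text{as }|x|\to\infty.
\end{equation}
Moreover, two solutions satisfying \eqref{asy} with the same $A$ differ by an affine function.
\end{theorem}

For $\mu=dx$ and $Q_0=A_1|x|^2-B$, this is the theorem of \cite{HJ}. Our existence theorem says that every $A$ occurs.

\begin{theorem}\label{thm:E}
Let $\mu$ satisfy \eqref{H1}-\eqref{H2}. For every $A\in\cA$, equation \eqref{eq:main} has a solution satisfying \eqref{asy}.
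\end{theorem}

Since \eqref{asy} implies \eqref{lower}, the solutions satisfying \eqref{lower}, modulo affine functions, are in bijection with $\cA$.

\begin{remark}
Condition \eqref{H2} holds in the following cases.
\begin{enumerate}
\item $\mu=f\,dx$ with $|f(x)-1|\le\omega_0(|x|)$, where $\omega_0$ is bounded, nonincreasing and satisfies \eqref{Dini}. Take for $\omega(r)$ the mean of $\omega_0(|x|)$ over $B_r$.
\item $\mu$ is periodic with respect to a lattice and has mean one. Take $\omega(r)=C/r$.
\item $\mu$ is a Poisson point process of intensity one. By the Chernoff bound and the Borel-Cantelli lemma, one can almost surely take $\omega(r)=Cr^{-1/2}$.
\end{enumerate}
The condition persists if one adds a perturbation as in (1) or a finite signed measure, as long as the sum is nonnegative. Thus $\mu$ may be singular, may vanish on open sets, and need not approach $dx$ or any periodic measure at infinity. As far as we know, the uniqueness statement is new in this generality even for $k=n$.
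\end{remark}

In the two classical settings we obtain more precise conclusions.

\begin{cor}\label{cor}
Let $u$ be a solution of \eqref{eq:main} satisfying \eqref{lower}.
\begin{enumerate}
\item[(i)] If $\mu$ is periodic with mean one and satisfies \eqref{H1}, then $u$ is the sum of a quadratic polynomial and a periodic function.
\item[(ii)] If $n\ge3$ and $\mu=f\,dx$, where $f\ge0$ is measurable and $|f-1|\le C(1+|x|)^{-\beta}$ with $\beta>2$, then for some $A\in\cA$, $b\in\R^n$ and $c\in\R$,
\begin{equation}\label{rate}
u(x)-\Big(\frac12x^TAx+b\cdot x+c\Big)=
\begin{cases}
O(|x|^{2-\min\{\beta,n\}}),&\beta\ne n,\\
O(|x|^{2-n}\ln|x|),&\beta=n.
\end{cases}
\end{equation}
Each triple $(A,b,c)$ belongs to exactly one solution. If $f>0$ and $f\in C^{2,\gamma}_{\rm loc}$ with $0<\gamma<1$, then $u\in C^{4,\gamma}_{\rm loc}$.
\end{enumerate}
\end{cor}

Part (ii) contains \cite[Theorem 1.2]{WB}. The next result shows that \eqref{Dini} is the right threshold.

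\begin{prop}\label{prop:sharp}
{\rm(i)} Let $\omega:[0,\infty)\to(0,1]$ be nonincreasing and violate \eqref{Dini}. There is a smooth $f>0$ with $|f(x)-1|\le\omega(|x|)$ such that $\sigma_k(D^2u)=f$ has a smooth convex solution with $C^{-1}|x|^2\le u\le C|x|^2$ which does not satisfy \eqref{asy} for any $A$.

{\rm(ii)} For every $A\in\cA$ there is a smooth $f>0$ with $f=1+O(1/\ln|x|)$ for which no solution satisfies \eqref{asy}.
\end{prop}

We leave two questions aside. By \eqref{CLN} below, the existence of a solution with \eqref{asy} forces \eqref{H1} with $\alpha=0$, and for $k\le n/2$ we do not treat measures that satisfy only this borderline bound. Nor do we decide whether an upper quadratic bound can replace \eqref{lower}.

Let us comment on the proofs. The first ingredient is a stability estimate under mollification of the measure, which is uniform in the boundary values. It adapts arguments of B\l ocki \cite{Bl} and Ko\l odziej \cite{K} from pluripotential theory. Together with the boundary estimate of \cite{HJ} and an iteration in the manner of Caffarelli \cite{C}, it gives \eqref{asy} and Theorem \ref{thm:E}. For $k=n$, a related large scale theory was developed by Goldman-Huesmann-Otto \cite{GHO}.

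The main difficulty is uniqueness, since the linearized operator is degenerate and its coefficients are measures. We show in Lemma \ref{lem:hom} that normalized differences of solutions nevertheless converge uniformly to harmonic functions. The compactness scheme is that of Avellaneda-Lin \cite{AL}, and we use the perturbed test functions of Evans and the half-relaxed limits of Barles and Perthame. In place of a Harnack inequality, we solve an auxiliary equation in which the measure is changed on a sublevel set of the difference. This device was suggested by \cite{K} and \cite{GT}.

Section \ref{sec2} contains the stability estimate, and Section \ref{sec3} the behavior near infinity. Theorem \ref{thm:L} is proved in Section \ref{sec4}, Theorem \ref{thm:E} and Corollary \ref{cor} in Section \ref{sec5}, and Proposition \ref{prop:sharp} in Section \ref{sec6}.

Throughout, $\|\cdot\|_E$ is the supremum norm on $E$, and
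$$u^R(x)=R^{-2}u(Rx),\qquad Q_A(x)=\tfrac12x^TAx,\qquad L_A=\tr\big(D\sigma_k(A)D^2\,\cdot\,\big).$$
A \emph{quadratic solution} is a quadratic polynomial with Hessian in $\cA$. For a mollifier $\rho$ we write $\rho_r=r^{-n}\rho(\cdot/r)$.

\section{A stability estimate}\label{sec2}

We recall three properties of Hessian measures from \cite{TW1}. They are weakly continuous under locally uniform convergence. They satisfy $\mu_k[u+v]\ge\mu_k[u]+\mu_k[v]$. Finally, the comparison principle holds: if $\Omega$ is bounded and open, $u,v\in C(\overline\Omega)$ are $k$-convex and $\mu_k[u]\ge\mu_k[v]$ in $\Omega$, then $u-v$ attains its maximum on $\partial\Omega$.

For smooth functions, let $[v_1,\dots,v_k]$ be the polarization of $\sigma_k$ evaluated at $D^2v_1,\dots,D^2v_k$. If $S$ is a list of $k-1$ functions, then $[\,\cdot\,,S]$ is a second order operator with divergence free coefficients. By G\aa rding's inequality, if the members of $S$ are $k$-convex, this operator is degenerate elliptic and is nonnegative on $k$-convex functions. Repeated integration by parts gives, for $k$-convex $v_i$,
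\begin{equation}\label{CLN}
\int_{B_{1/2}}[v_1,\dots,v_k]\le C(n,k)\prod_i\|v_i\|_{B_1}.
\end{equation}

Given $\Lambda',\alpha'>0$, let $\cM=\cM(\Lambda',\alpha')$ be the class of nonnegative measures $\nu$ on $\R^n$ with
$$\nu(B_t(y))\le\Lambda't^{n-2k+\alpha'}\quad\text{for }y\in\R^n,\ 0<t\le1.$$
Measures on subsets are extended by zero. The class is closed under restriction and under convolution with probability measures.

We use two consequences of the Wolff potential estimates of Labutin \cite{La}; see \cite{PV} for their global form, and \cite{TW1,TW2} for solvability and for $k>n/2$. First, bounded $k$-convex functions with Hessian measure in $\cM$ satisfy uniform interior H\"older estimates. Second, for $\nu\in\cM$ there is a $k$-convex $g_\nu\le0$ with $\mu_k[g_\nu]=\nu$ in $B_3$ and
\begin{equation}\label{g}
\|g_\nu\|_{B_3}\le C\nu(B_3)^\vartheta,\qquad\|g_\nu\|_{C^\vartheta(B_2)}\le C,
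\end{equation}
where $C,\vartheta>0$ depend only on $n,k,\Lambda',\alpha'$. Indeed, solve with the measure $\nu|_{B_3}$ and zero boundary values on $B_4$. Then
$$-g_\nu(x)\le C\int_0^{16}\big(t^{2k-n}\nu(B_t(x)\cap B_3)\big)^{1/k}\frac{dt}t,$$
and the expression in parentheses is at most $\min\{Ct^{\alpha'},t^{2k-n}\nu(B_3)\}$.

\begin{prop}\label{prop:stab}
Let $\nu\in\cM$ and let $\rho$ be a probability measure on $\overline B_r$, $0<r\le1$. Let $u,v\in C(\overline B_1)$ be $k$-convex, with $\mu_k[u]=\nu$ and $\mu_k[v]=\nu*\rho$ in $B_1$, and $u=v$ on $\partial B_1$. Then
$$\|u-v\|_{B_1}\le Cr^{\gamma_1},$$
where $C,\gamma_1>0$ depend only on $n,k,\Lambda',\alpha'$.
\end{prop}

The proof relies on the following inequalities.

\begin{lemma}\label{lem:parts}
Let $u,v,g,h\in C(\overline B_1)$ be $k$-convex, with $v<u$ on $\partial B_1$ and $-M\le g,h\le0$. Then $\varphi=(v-u)^+$ satisfies
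\begin{gather}
\int\varphi^{k+1}d\mu_k[v]\le\int\varphi^{k+1}d\mu_k[u],\label{a}\\
\Big|\int\varphi^{k+1}d(\mu_k[g]-\mu_k[h])\Big|\le C(k)M^{k-1}\|g-h\|_{B_1}\int\varphi\,d\mu_k[u].\label{b}
\end{gather}
\end{lemma}

\begin{proof}
By mollification and weak continuity, we may assume that all four functions are smooth. The difference $\sigma_k(D^2v)-\sigma_k(D^2u)$ is a sum of terms $[v-u,S]$ with $k$-convex $S$. Multiplying by $\varphi^{k+1}$ and integrating by parts once gives \eqref{a}.

For $p\ge2$ and $k$-convex $S$ we have
\begin{equation}\label{c}
[\varphi^p,S]\ge p\varphi^{p-1}[v-u,S]\ge-p\varphi^{p-1}[u,S],\qquad\int[\varphi^p,S]=0.
\end{equation}
Hence
\begin{equation}\label{d}
\int\varphi^p[g,S]=\int g\,[\varphi^p,S]\le pM\int\varphi^{p-1}[u,S],
\end{equation}
and likewise for $h$. The integral on the left of \eqref{b} is a sum of $k$ terms $\int(g-h)[\varphi^{k+1},S]$, where $S$ consists of copies of $g$ and $h$. By \eqref{c}, and then by \eqref{d} with $p=k,\dots,2$,
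$$\int\big|[\varphi^{k+1},S]\big|\le2(k+1)\int\varphi^k[u,S]\le2(k+1)!\,M^{k-1}\int\varphi\,\sigma_k(D^2u).$$
This gives \eqref{b}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $u_1,u_2$ be $u,v$ in either order, and let $\nu_1,\nu_2$ be their measures. By comparison, $u_2+g_{\nu_1}\le u_1$. For $0<\tau\le1$ put
$$\tilde u=u_2+\tau(g_{\nu_2}-1),\qquad\varphi=(\tilde u-u_1)^+.$$
Then $\varphi\le C$ and $\mu_k[\tilde u]\ge(1+\tau^k)\nu_2$. By \eqref{a},
$$(1+\tau^k)\int\varphi^{k+1}d\nu_2\le\int\varphi^{k+1}d\nu_1.$$
Apply \eqref{b} with $g=g_\nu$ and $h=g_\nu(\cdot-e)$, and integrate in $e$ against $\rho$. In view of \eqref{g}, this yields
$$\Big|\int\varphi^{k+1}d(\nu_1-\nu_2)\Big|\le Cr^\vartheta.$$
The two inequalities imply $\int\varphi^{k+1}d\nu_1\le C\tau^{-k}r^\vartheta$. So the restriction $\nu'$ of $\nu_1$ to $G=\{\varphi>\tau\}$ has mass at most $C\tau^{-2k-1}r^\vartheta$. Comparison in $G$ gives $\tilde u+g_{\nu'}\le u_1+\tau$ there. Therefore
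$$u_2-u_1\le C\tau+C(\tau^{-2k-1}r^\vartheta)^\vartheta\quad\text{in }B_1.$$
It remains to take $\tau=r^{\vartheta/(4k+2)}$.
\end{proof}

\begin{lemma}\label{lem:Dir}
Let $B$ be a ball.
\begin{enumerate}
\item[(i)] For $\nu\in\cM$ and $\phi\in C(\partial B)$, the problem $\mu_k[u]=\nu$ in $B$, $u=\phi$ on $\partial B$ has a unique solution. It is a uniform limit of smooth solutions with right hand sides $\nu*\rho_{1/m}+1/m$, where $\rho$ is a mollifier.
\item[(ii)] If $\nu_j\to\nu$ weakly near $\overline B$, all in the same class $\cM$, then the solutions with boundary values $\phi$ converge uniformly.
\item[(iii)] Let $u,v$ be $k$-convex in an open set, with Hessian measures in $\cM$. If $\mu_k[u]\ge\nu$ and $\mu_k[v]\ge\nu$, then $\mu_k[(1-t)u+tv]\ge\nu$ for $0\le t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two densities differ by at most $\delta$, then solutions with equal boundary values differ by at most $C\delta^{1/k}$, by comparison. Together with \cite{CNS}, this solves the problem for smooth nonnegative densities and continuous boundary values.

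By Proposition \ref{prop:stab}, the solutions for $\nu*\rho_{1/m}$ and $\nu*\rho_{1/l}$ are both close to the one for $\nu*\rho_{1/m}*\rho_{1/l}$. They therefore form a Cauchy sequence, which proves (i). Part (ii) follows in the same way, since $\nu_j*\rho_r\to\nu*\rho_r$ uniformly on $\overline B$ for each small $r$. For (iii), approximate $u$ and $v$ on small balls as in (i), use the concavity of $\sigma_k^{1/k}$, and pass to the limit.
\end{proof}

\section{Asymptotic behavior of solutions near infinity}\label{sec3}

In Sections \ref{sec3}-\ref{sec5} we assume \eqref{H1}-\eqref{H2}, with $\kappa\le1$ as we may. Put $\kappa_1=\kappa\alpha/(16k)$, and call a ball $B_s(x)$ \emph{good} if $|x|\le s^{1+\kappa_1}$. With $\gamma_0>0$ to be fixed in Lemma \ref{lem:replace}, let
$$\varepsilon(s)=\omega(\sqrt s)+s^{-\gamma_0},\qquad E(s)=\int_s^\infty\frac{\varepsilon(t)}t\,dt.$$
Both functions decrease to zero, by \eqref{Dini}.

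\begin{prop}\label{prop:asy}
Let $u$ be a solution of \eqref{eq:main} satisfying \eqref{lower}. Then \eqref{asy} holds for some $A\in\cA$. Moreover, for every good ball $B_s(x)$ with $s$ large there is a quadratic solution $Q_{x,s}$ such that
\begin{equation}\label{Qxs}
\|u-Q_{x,s}\|_{B_s(x)}\le C\varepsilon(s)s^2,\qquad|D^2Q_{x,s}-A|\le CE(s).
\end{equation}
\end{prop}

We shall use three known estimates. The first two extend from smooth to weak solutions by Lemma \ref{lem:Dir}(i).

\smallskip
(A) Let $f$ be smooth and positive on $\overline B_1$, and let $v$ solve $\sigma_k(D^2v)=f$ in $B_1$. Suppose $\{v<w\}\subset B_{1/2}$ for a quadratic polynomial $w$ with $D^2w\in\Gamma_k$. Then for $c>0$ the derivatives of $v$ on $\{w-v\ge c\}$ are bounded in terms of $c$, $w$, $f$ and $\|v\|_{B_1}$. The $C^{4,\gamma}$ bound involves only $\inf f$ and $\|f\|_{C^{2,\gamma}}$. This follows from the gradient and second derivative estimates of Chou-Wang \cite[Theorems 3.2 and 4.1]{CW} and the Evans-Krylov and Schauder estimates.

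(B) For $A\in\cA$ there are $\delta_0,C>0$ with the following property. If $\sigma_k(D^2v)=1$ in $B_1$ and $Q$ is a quadratic solution with $|D^2Q-A|\le\delta_0$ and $\|v-Q\|_{B_1}\le\delta_0$, then $\|v-Q\|_{C^3(B_{1/2})}\le C\|v-Q\|_{B_1}$. This is Savin's theorem \cite{Sa} combined with the Schauder estimates.

(C) Let $\Omega\subset B_1$ be a smooth strictly $(k-1)$-convex domain. The $k$-convex solution of $\sigma_k(D^2U)=1$ in $\Omega$, $U=0$ on $\partial\Omega$, satisfies $-U\le C\operatorname{dist}(\cdot,\partial\Omega)^c$, where $C,c>0$ depend only on $n$ and $k$. This is \cite[Proposition 3.1]{HJ}.
\smallskip

We first replace $\mu$ by Lebesgue measure on good balls.

\begin{lemma}\label{lem:replace}
Let $B_s(x)$ be good and $s$ large. The measure $\nu(F)=s^{-n}\mu(x+sF)$, restricted to $B_3$, lies in a class $\cM$ independent of the ball. If $u,v\in C(\overline{B_s(x)})$ have Hessian measures $\mu$ and $dx$ and the same boundary values, then
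$$\|u-v\|_{B_s(x)}\le C\varepsilon(s)s^2.$$
\end{lemma}

\begin{proof}
Let $r=s^{-\kappa/4}$, $R=5s^{1+\kappa_1}$ and $|y|\le4$. Then $|x+sy|\le R\le(rs)^{1+\kappa}$ for large $s$. By \eqref{H2},
\begin{equation}\label{meso}
\left|\frac{\nu(B_t(y))}{|B_t|}-1\right|\le\omega(\sqrt s)\quad\text{for }r\le t\le1.
\end{equation}
For $t\le r$, \eqref{H1} gives
$$\nu(B_t(y))\le\Lambda(R/s)^{2k}t^{n-2k+\alpha}=Cr^{-\alpha/2}t^{n-2k+\alpha}\le Ct^{n-2k+\alpha/2}.$$
This proves the first assertion.

Rescale the ball to $B_1$, and let $\rho$ be the uniform probability measure on $B_r$. By Proposition \ref{prop:stab}, $u$ is within $Cr^{\gamma_1}$ of the solution for $\nu*\rho$. By \eqref{meso}, that solution lies between the solutions with the constant right hand sides $1\pm\omega(\sqrt s)$. These are within $C\omega(\sqrt s)$ of $v$, because $\sigma_k^{1/k}(M+tI)\ge\sigma_k^{1/k}(M)+t$ for $M\in\Gamma_k$ and $t\ge0$. We take $\gamma_0=\kappa\gamma_1/4$.
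\end{proof}

Next we propagate closeness to a quadratic solution toward smaller scales.

\begin{lemma}\label{lem:iter}
For $A\in\cA$ there are $\delta,s_*,C>0$ with the following property. Let $B_s(x)$ be good and $s_*\le s\le S$. Let $u\in C(\overline{B_S(x)})$ solve $\mu_k[u]=\mu$ in $B_S(x)$, and suppose that
$$X:=S^{-2}\|u-Q\|_{B_S(x)}\le\delta$$
for a quadratic polynomial $Q$ with $D^2Q=A$. Then there is a quadratic solution $Q_s$ with
$$\|u-Q_s\|_{B_s(x)}\le C(X+\varepsilon(s))s^2,\qquad|D^2Q_s-A|\le C(X+E(s)).$$
\end{lemma}

\begin{proof}
Let $s_i=\theta^iS$, with $0<\theta<1/2$ to be chosen. Starting from $P_0=Q$, we construct quadratic solutions $P_i$, and we put $X_i=s_i^{-2}\|u-P_i\|_{B_{s_i}(x)}$.

Let $v$ be the function of Lemma \ref{lem:replace} on $B_{s_i}(x)$. As long as (B) applies to $v$ and $P_i$ after rescaling, let $P_{i+1}$ be the second order Taylor polynomial of $v$ at $x$. Then
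$$|D^2P_{i+1}-D^2P_i|\le C(X_i+\varepsilon(s_i)),$$
and, if $\theta$ is fixed small,
\begin{equation}\label{step}
X_{i+1}\le C\theta X_i+C\theta^{-2}\varepsilon(s_i)\le\tfrac12X_i+C\varepsilon(s_i).
\end{equation}
Summing, and using that $\varepsilon$ is monotone, we get $X_i\le X+C\varepsilon(s_i)$ and $|D^2P_i-A|\le C(X+E(s_i))$. So if $\delta$ is small and $s_*$ is large, (B) remains applicable while $s_i\ge s$. Take $Q_s=P_i$, where $s_{i+1}<s\le s_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asy}]
There are $b>0$ and a quadratic form $Q_1$ with $D^2Q_1\in\Gamma_k$ such that $u\ge Q_1+2b|x|^2-C$. By Lemmas \ref{lem:replace} and \ref{lem:Dir}, there are smooth solutions $v_R$ of $\sigma_k(D^2v_R)=1$ on $\overline B_1$ with $\|v_R-u^R\|_{B_1}\to0$ as $R\to\infty$. Put $w=Q_1+b/4$. For large $R$,
\begin{equation}\label{sep}
\{v_R<w\}\subset B_{1/2},\qquad w(0)-v_R(0)\ge b/8.
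\end{equation}

We first bound $u$ from above. Let $M=\|w\|_{B_1}$. The function $v_R+4M|x|^2$ is less than $2M$ on $\{v_R<w\}$ and at least $3M$ on $\partial B_1$. Choose a regular value $t\in(2M,3M)$, and let $\Omega$ be the component of $\{v_R+4M|x|^2<t\}$ containing $0$. Since the defining function has Hessian in $\Gamma_k$, the domain $\Omega\Subset B_1$ is smooth and strictly $(k-1)$-convex. Also $v_R\ge w$ on $\partial\Omega$.

Let $U$ be as in (C); it exists by \cite{CNS}. Comparison gives $w+U\le v_R$ in $\Omega$, so $-U(0)\ge b/8$. By (C), $\Omega$ contains a ball $B_c$ with $c$ independent of $R$. Thus $v_R\le3M$ in $B_c$, which shows that $u\le C(1+|x|^2)$.

Now $\|v_R\|_{B_1}\le C$. By \eqref{sep} and (A), the $v_R$ are bounded in $C^3$ on a fixed ball about $0$. Along a sequence $R_j\to\infty$ we have $D^2v_{R_j}(0)\to A\in\cA$. Let $S_j=t_jR_j$, where $t_j\to0$ slowly enough. Taylor's formula gives quadratic polynomials $P_j$ with Hessian $A$ such that
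$$S_j\to\infty,\qquad S_j^{-2}\|u-P_j\|_{B_{S_j}}\to0.$$
Given a good ball $B_s(x)$ with $s\ge s_*$, apply Lemma \ref{lem:iter} on $B_{S_j/2}(x)$, with $j$ so large that $X\le\min\{\delta,\varepsilon(s),E(s)\}$. This proves \eqref{Qxs}.

Finally, \eqref{Qxs} gives $|D(Q_{0,2s}-Q_{0,s})(0)|\le C\varepsilon(s)s$. Hence $DQ_{0,s}(0)=o(s)$. Since also $Q_{0,s}(0)=o(s^2)$ and $D^2Q_{0,s}\to A$, we obtain \eqref{asy}.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}\label{sec4}

It remains to compare two solutions with the same $A$. The key is the following compactness lemma. No relation is assumed between $s_j$ and the distance from $u_j$ to $Q_A$.

\begin{lemma}\label{lem:hom}
Let $A\in\cA$. Let $u_j,v_j$ be $k$-convex functions converging to $Q_A$ uniformly in $B_1$, with $\mu_k[u_j]=\mu_k[v_j]=\nu_j$ in a fixed class $\cM$. Suppose $s_j=\|u_j-v_j\|_{B_1}>0$. Then a subsequence of $z_j=(u_j-v_j)/s_j$ converges locally uniformly to a solution of $L_Az=0$.
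\end{lemma}

\begin{proof}
By weak continuity, $\nu_j\to dx$. Passing to a subsequence, we may assume that for each rational $c$ the restrictions of $\nu_j$ to $\{z_j\le c\}$ and $\{z_j\ge c\}$ converge weakly to $m_c^-dx$ and $m_c^+dx$. Here $0\le m_c^\pm\le1$ and $m_c^-+m_c^+\ge1$. Put
$$z^*(x)=\limsup_{j\to\infty,\ y\to x}z_j(y),\qquad z_*(x)=\liminf_{j\to\infty,\ y\to x}z_j(y).$$

Suppose that $\tilde u_j$ is $k$-convex, its Hessian measure lies in some class $\cM$, and $\mu_k[\tilde u_j]\ge\nu_j$ in an open set $O\Subset B_1$. Fix $K>0$. For large $j$ we have $Ks_j<1$, so Lemma \ref{lem:Dir}(iii) allows us to compare $(1-Ks_j)u_j+Ks_j\tilde u_j$ with $v_j$. Dividing their difference by $s_j$, we find that
\begin{equation}\label{mp}
z_j+K(\tilde u_j-u_j)\ \text{ attains its maximum over $\overline O$ on }\partial O.
\end{equation}

\emph{Step 1. The functions $z^*$ and $-z_*$ are $L_A$-subharmonic.} Let $B\Subset B_1$ be a ball and $p$ a quadratic polynomial with $L_Ap>0$. For small $t>0$ we have $A+tD^2p\in\Gamma_k$ and $a:=\sigma_k(A+tD^2p)>1$. Let $\tilde u_j$ solve $\mu_k[\tilde u_j]=a\nu_j$ in $B$ with boundary values $Q_A+tp$. By Lemma \ref{lem:Dir}(ii), $\tilde u_j\to Q_A+tp$ uniformly. Using \eqref{mp} with $K=1/t$ gives
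$$z^*+p\le\max_{\partial B}(z^*+p)\quad\text{in }B.$$
Thus $z^*$ is subharmonic in the viscosity sense. Exchanging $u_j$ and $v_j$ gives the same for $-z_*$.

\emph{Step 2. If $x_0$ is a Lebesgue point of $m_c^-$ and $m_c^-(x_0)>0$, then $z^*(x_0)\le c$.} Let $F_j=\{z_j\le c\}$ and $B=B_r(x_0)\Subset B_1$. Solve
$$\mu_k[\tilde u_j]=\nu_j-\tfrac12\nu_j|_{F_j}\quad\text{in }B,\qquad\tilde u_j=Q_A\quad\text{on }\partial B.$$
By Lemma \ref{lem:Dir}(ii), $\tilde u_j$ converges uniformly to the solution $Q_A+\phi_r$ with density $1-m_c^-/2$. Apply \eqref{mp} with $O=B\setminus F_j$ and let $j\to\infty$. We obtain
\begin{equation}\label{alt}
z^*(x_0)+K\phi_r(x_0)\le\max\Big\{\max_{\partial B}z^*,\ c+K\max_{\overline B}\phi_r\Big\}.
\end{equation}

Choose $a>0$ such that $A-2aI\in\Gamma_k$ and $\sigma_k(A-2aI)=1-m_c^-(x_0)/2$. After rescaling $B$ to $B_1$, the density of $Q_A+\phi_r$ converges to this constant as $r\to0$. So Lemma \ref{lem:Dir}(ii) gives
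$$\phi_r(x)=a(r^2-|x-x_0|^2)+o(r^2)\quad\text{uniformly in }B.$$
Take $K=1/(ar^2)$ in \eqref{alt} and let $r\to0$. Since $z^*$ is upper semicontinuous,
$$z^*(x_0)+1\le\max\{z^*(x_0),\,c+1\}.$$
Hence $z^*(x_0)\le c$.

\emph{Step 3.} By symmetry, $z_*\ge c$ almost everywhere on $\{m_c^+>0\}$. Since $m_c^-+m_c^+\ge1$, the set $\{z_*<c<z^*\}$ is null for every rational $c$. Therefore the nonnegative subharmonic function $z^*-z_*$ vanishes almost everywhere. By the mean value inequality it vanishes identically. Thus $z_j$ converges locally uniformly, and the limit is $L_A$-harmonic by Step 1.
\end{proof}

For the rest of this section, $u$ and $v$ are solutions of \eqref{eq:main} satisfying \eqref{asy} with the same $A$. Both satisfy \eqref{lower}, so Proposition \ref{prop:asy} supplies quadratic solutions $Q_{x,s}$ for $u$ and $Q'_{x,s}$ for $v$. Put $z=u-v$ and
$$Z(x,s)=s^{-2}\min_{\ell\ \rm affine}\|z-\ell\|_{B_s(x)},\qquad Z(s)=Z(0,s).$$

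There is $C_0=C_0(n,k,A)$ with the following property. For each $\theta\in(0,1/4)$ and each good ball $B_s(x)$ with $s$ large, depending on $\theta$, there is a quadratic polynomial $p$ such that
\begin{equation}\label{taylor}
|D^2p|\le C_0Z(x,s),\qquad\|z-p\|_{B_{\theta s}(x)}\le C_0\theta^3s^2Z(x,s).
\end{equation}
To see this, take any sequence of good balls with $s\to\infty$ and $Z(x,s)>0$, and rescale them to $B_1$. By \eqref{Qxs}, we can subtract affine functions from $u$ and $v$ so that both converge to $Q_A$ and their difference has norm $Z(x,s)$. Lemmas \ref{lem:replace} and \ref{lem:hom} apply. The Taylor polynomial of the harmonic limit then gives \eqref{taylor} along a subsequence. So \eqref{taylor} cannot fail along any such sequence.

In particular $Z(x,\theta s)\le2C_0Z(x,s)\le\theta^{-1/2}Z(x,s)$ for a fixed small $\theta$. Let $R$ be large, and set
$$s_R=R^{1/(1+\kappa_1)},\qquad r=s_R/R,\qquad\eta_R=\varepsilon(s_R)+r.$$
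For $|x|\le R/2$ and $s_R\le t\le R/2$ the ball $B_t(x)$ is good, and iteration gives $Z(x,t)\le C(R/t)^{1/2}Z(R)$. The slopes of the best affine approximations on $B_t(x)$ and $B_{\theta t}(x)$ differ by at most $CtZ(x,t)$. Summing these differences, we get
\begin{equation}\label{osc}
\osc_{B_r(y)}(z^R-\ell)\le CrZ(R)\quad\text{for }|y|\le\tfrac12,
\end{equation}
where $\ell$ is a best affine approximation of $z^R$ on $B_1$.

Lemma \ref{lem:hom} gives no rate, and so it does not exclude differences of size $|x|^2/\ln|x|$. The next lemma provides a summable rate in a weak norm. Put
$$T(M,N)=\int_0^1D\sigma_k(tM+(1-t)N)\,dt,\qquad T_R=T(D^2Q_{0,R},D^2Q'_{0,R}).$$

\begin{lemma}\label{lem:weak}
For large $R$ and $\varphi\in C_c^3(B_{1/4})$,
$$\Big|\int z^R\,\tr(T_RD^2\varphi)\,dx\Big|\le C\eta_RZ(R)\|\varphi\|_{C^3}.$$
\end{lemma}

\begin{proof}
The integral is unchanged if we replace $z^R$ by $\zeta=z^R-\ell$. Evaluate $T$ at the Hessians of mollifications of $u^R$ and $v^R$. The resulting matrix fields are nonnegative and divergence free, and they have bounded mass in $B_{3/4}$ by \eqref{CLN}. Let $\mathbf T$ be a weak limit. Since $\sigma_k(M)-\sigma_k(N)=\tr(T(M,N)(M-N))$ and $\mu_k[u^R]=\mu_k[v^R]$,
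\begin{equation}\label{adj}
\int\zeta\,\tr(D^2\varphi\,d\mathbf T)=0.
\end{equation}
Fix an even mollifier $\chi$ supported in $B_{1/2}$. By \eqref{osc}, $\zeta D^2\varphi$ differs from its convolution with $\chi_r$ by at most $CrZ(R)\|\varphi\|_{C^3}$. Thus \eqref{adj} remains true, up to an error of this size, with $\mathbf T*\chi_r$ in place of $\mathbf T$. It suffices to prove that
\begin{equation}\label{L1}
\|\mathbf T*\chi_r-T_R\|_{L^1(B_{1/4})}\le C\eta_R.
\end{equation}

For smooth $k$-convex functions $g,h$ bounded by a fixed constant in $B_1$, the matrix $\int\chi\,T(D^2g,D^2h)$ is Lipschitz in $(g,h)$ for the supremum norm. Indeed, by multilinearity, the change in each entry is a sum of terms
$$\int\chi\,[q,w,S]=\int w\,[q,\chi,S].$$
Here $q$ is a fixed quadratic polynomial, $w$ is the change in $g$ or in $h$, and $S$ is a list of $k-2$ bounded $k$-convex functions. We have $\big|[q,\chi,S]\big|\le C[|x|^2,|x|^2,S]$, so \eqref{CLN} applies.

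Use this fact on $B_r(y)$, $|y|\le1/2$, after rescaling and subtracting affine functions. Let $\bar u=u^R*\chi_r$ and $\bar v=v^R*\chi_r$. By \eqref{Qxs},
\begin{gather*}
\mathbf T*\chi_r(y)=T(D^2Q_{Ry,s_R},D^2Q'_{Ry,s_R})+O(\eta_R),\\
D^2\bar u(y)=D^2Q_{Ry,s_R}+O(\eta_R),\qquad D^2\bar v(y)=D^2Q'_{Ry,s_R}+O(\eta_R).
\end{gather*}
Hence, uniformly in $B_{1/2}$,
\begin{equation}\label{bar}
\mathbf T*\chi_r=T(D^2\bar u,D^2\bar v)+O(\eta_R),\quad\sigma_k(D^2\bar u)=1+O(\eta_R),\quad D^2\bar u=A+o(1).
\end{equation}
The function $w=(u-Q_{0,R})^R*\chi_r$ therefore satisfies
$$|w|\le C\eta_R,\qquad\tr\big(T(D^2\bar u,D^2Q_{0,R})D^2w\big)=O(\eta_R)\quad\text{in }B_{1/2}.$$
The coefficients are uniformly close to the constant positive matrix $D\sigma_k(A)$. The interior $W^{2,2}$ estimate gives $\|D^2\bar u-D^2Q_{0,R}\|_{L^2(B_{1/4})}\le C\eta_R$, and the same argument applies to $\bar v$. Now \eqref{L1} follows from \eqref{bar}.
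\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
By Proposition \ref{prop:asy}, we only have to show that $z$ is affine. Note that $T_R\to D\sigma_k(A)>0$. Fix a radial mollifier $\rho$ with support so small that
$$\rho^{(R)}(x)=(\det T_R)^{-1/2}\rho(T_R^{-1/2}x)$$
is supported in $B_{1/4}$ for all large $R$. Define the matrix
$$H(R)=\int z^RD^2\rho^{(R)}\,dx.$$
Since $z=o(|x|^2)$, both $Z(R)$ and $H(R)$ tend to zero.

For $p$ as in \eqref{taylor} with $x=0$ and $s=R$, we have $|H(\theta R)-D^2p|\le C\theta Z(R)$, where $C$ does not depend on $\theta$. So we can fix $\theta$ small enough that, for all large $R$,
\begin{equation}\label{Z}
Z(\theta R)\le\tfrac12Z(R)+|H(\theta R)|.
\end{equation}
By Newton's theorem,
$$(\rho^{(R)})_\theta-\rho^{(R)}=\tr(T_RD^2\psi)$$
for a function $\psi\in C_c^\infty(B_{1/4})$ whose derivatives are bounded independently of $R$. Lemma \ref{lem:weak}, applied to the second derivatives of $\psi$, yields
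$$\Big|\int z^{\theta R}D^2\rho^{(R)}\,dx-H(R)\Big|\le C\eta_RZ(R).$$
Moreover $|T_{\theta R}-T_R|\le C\varepsilon(\theta R)\le C\eta_R$ by \eqref{Qxs}. Consequently
\begin{equation}\label{H}
|H(\theta R)-H(R)|\le C\eta_RZ(R).
\end{equation}

Let $R_j=\theta^{-j}$ and $M_J=\sup_{j\ge J}Z(R_j)<\infty$. Summing \eqref{H} from infinity and using \eqref{Z}, we obtain
$$M_J\le\Big(\frac12+C\sum_{j>J}\eta_{R_j}\Big)M_J.$$
The series converges by \eqref{Dini}. Hence $M_J=0$ for large $J$, that is, $z$ is affine.
\end{proof}

\section{Proofs of Theorem \ref{thm:E} and Corollary \ref{cor}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $u_j$ solve $\mu_k[u_j]=\mu$ in $B_j$ with boundary values $Q_A$. Lemma \ref{lem:replace} gives $\|u_j-Q_A\|_{B_j}\le C\varepsilon(j)j^2$. For large $j$ and $s_*\le s\le j$, Lemma \ref{lem:iter} then provides quadratic solutions $Q_s^j$ with
$$\|u_j-Q^j_s\|_{B_s}\le C\varepsilon(s)s^2,\qquad|D^2Q_s^j-A|\le C(\varepsilon(j)+E(s)).$$
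Subtract the affine part of $Q^j_{s_*}$ from $u_j$ and from every $Q_s^j$. Comparing consecutive dyadic scales, we find
$$|Q^j_s(0)|\le C+C\varepsilon(s)s^2,\qquad|DQ^j_s(0)|\le C\int_1^s\varepsilon(t)\,dt.$$
So the $u_j$ are locally uniformly bounded, and hence locally uniformly H\"older continuous. A subsequence converges to a solution $u$ of \eqref{eq:main}, and
$$\|u-Q_A\|_{B_s}\le Cs^2\Big(E(s)+\frac1s\int_1^s\varepsilon(t)\,dt\Big)=o(s^2).$$
This is \eqref{asy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem \ref{thm:L}, for each period $e$ we have $u(x+e)-u(x)=p_e\cdot x+c_e$. Composing two translations shows that $p_e$ is additive in $e$ and that $p_e\cdot e'=p_{e'}\cdot e$. Thus $p_e=Me$ for a symmetric matrix $M$. The increments of $u-\frac12x^TMx$ are then constants depending additively on $e$, and subtracting a linear function makes them vanish.

(ii) By Theorem \ref{thm:L}, it is enough to construct, for each $A\in\cA$, one solution satisfying \eqref{rate} with $b=0$ and $c=0$. We may assume $\beta\le n+1$. In the coordinates $y=D\sigma_k(A)^{-1/2}x$, the operator $L_A$ is the Laplacian. Let $\Phi<0$ be the decaying radial solution of
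$$L_A\Phi=m:=(1+|y|^2)^{-\beta/2}.$$
Then $\Phi$ has the decay stated in \eqref{rate}, and $|D^2\Phi|^2\le Cm$. So for a small fixed $\delta>0$ the matrices $A+\delta D^2\Phi$ lie in a compact subset of $\Gamma_k$ and satisfy $\sigma_k\ge1+\delta m/2$.

Choose $R_1$ such that $|f(x)-1|\le\delta m(x/R)/4$ whenever $|x|\ge R_1$ and $R\ge R_1$. Then choose $K$ such that the convex function $\Psi=K(1+|x|^2)^{1/2}$ satisfies $\sigma_k(D^2\Psi)\ge f$ in $B_{R_1}$. With $\xi\in C_c^\infty(B_2)$ equal to one on $B_1$, put
$$\underline u(x)=Q_A(x)+\delta R^2\Phi(x/R)+\xi(x/R)\Psi(x).$$
The Hessian of the last term is nonnegative in $B_R$, is $O(K/R)$ in $B_{2R}\setminus B_R$, and vanishes elsewhere. So for a large fixed $R$ the function $\underline u$ is a $k$-convex subsolution, and $\underline u<Q_A$ outside $B_{2R}$.

Let $u_j$ be the solution in $B_j$ with boundary values $Q_A$, where $j>2R$. By concavity and Lemma \ref{lem:Dir}(i),
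$$L_A(u_j-Q_A)\ge k(f^{1/k}-1)\ge-Cm$$
in the sense of distributions. Therefore $\underline u\le u_j\le Q_A-C\Phi$, and a limit of the $u_j$ is the required solution.

The regularity statement follows from (A), applied on large balls to the smooth approximations of Lemma \ref{lem:Dir}(i). One takes $w=Q_A-\tau|x|^2+h$, with $\tau>0$ small and $h$ large.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec6}

\begin{proof}[Proof of {\rm(i)}]
Let $A(t)$ be a nonconstant smooth periodic curve of positive definite matrices in $\cA$. Such a curve is obtained by conjugating a nonscalar matrix by rotations. Let $\chi\ge0$ be smooth, supported in $[1,2]$ and of integral one, and set $\tilde\omega(r)=\int\omega(rt)\chi(t)\,dt$. Then
$$\omega(2r)\le\tilde\omega(r)\le\omega(r),\qquad r|\tilde\omega'(r)|\le C\omega(r).$$
Take a smooth function $\phi$ with $\phi=0$ on $[0,1]$ and $r\phi'(r)=\tilde\omega(r)$ for $r\ge2$. For $\delta>0$ put
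$$u(x)=\tfrac12x^TA(\delta\phi(|x|))x.$$
Then $D^2u=A(\delta\phi(|x|))+O(\delta\omega(|x|))$. For small $\delta$, the function $u$ is uniformly convex and $f=\sigma_k(D^2u)$ satisfies $|f-1|\le\omega(|x|)$. Since \eqref{Dini} fails, $\phi(r)\to\infty$, and so \eqref{asy} holds for no matrix.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Use the coordinates $y=D\sigma_k(A)^{-1/2}x$ again. Put
$$W=y_1y_2\ln|y|,\qquad Y=L_AW=(n+2)y_1y_2/|y|^2.$$
Let $f$ be smooth, positive, and equal to $1+Y/\ln|x|$ for large $|x|$. Suppose that a solution $u$ satisfies \eqref{asy}. Let $P_R$ be a quadratic solution minimizing $X(R)=\|u^R-P_R\|_{B_1}$. Then $X(R)\to0$ and $D^2P_R\to A$.

Lemma \ref{lem:replace} and the single step \eqref{step} do not use \eqref{Dini}. They give $X(\theta R)\le\frac12X(R)+C/\ln R$ for large $R$, and hence $X(R)\le C/\ln R$. Thus the functions $w_R=(u^R-P_R)\ln R$ are bounded in $B_1$. By (A), applied on small balls, $u^R\to Q_A$ smoothly away from the origin. On compact subsets of $B_1\setminus\{0\}$ we have, for large $R$,
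$$\tr\big(T(D^2u^R,D^2P_R)D^2w_R\big)=\frac{\ln R}{\ln(R|x|)}\,Y.$$
So every sequence $R\to\infty$ has a subsequence along which $w_R\to W+h$ locally uniformly in $B_1\setminus\{0\}$. Here $h$ is bounded and $L_A$-harmonic, and therefore extends harmonically across the origin.

Let $\rho$ be a mollifier supported in $B_1$ and radial in $y$, and put $G(R)=\int u^RD^2\rho\,dx$. By the mean value property of $h$ and the identity $W(x)-4W(x/2)=y_1y_2\ln2$,
$$\big(G(R)-G(R/2)\big)\ln R=\int w_R\,D^2(\rho-\rho_{1/2})\,dx\longrightarrow(\ln2)\,D^2(y_1y_2)\ne0.$$
Summing over $R=2^j$ shows that $G(2^j)$ diverges. This contradicts \eqref{asy}, which gives $G(R)\to A$.
\end{proof}

\end{document}
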